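\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Orb}{\mathcal{O}_{\mathbf{Q}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Mass-transfer instability of ground-states through a linear functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Correia, Oliveira and Silva on the orbital instability of ground-states for Hamiltonian Schr\"odinger systems. We find a half-space which touches the orbit of the ground-state at a single point, and we show that suitable solutions move steadily into it. The Lyapunov functional is the linear form defining this half-space. The proof needs no modulation parameters, tubular coordinates, auxiliary flow or coercivity estimate.

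\vskip10pt
\noindent\textbf{Keywords}: Schr\"odinger systems; bound-states; orbital instability; Lyapunov functional.
\vskip10pt
\noindent\textbf{AMS Subject Classification 2020}: 35Q55, 35C08, 35B35.
\end{abstract}

\section{Introduction}

This note concerns systems of Schr\"odinger equations of the form
\begin{equation}\label{system}
\bu_t=JH'(\bu),\qquad J=\mathrm{diag}\Big(\frac1{i\lambda_j}\Big),\qquad
H(\bu)=\frac12\sum_{j}\int|\nabla u_j|^2+\frac12\sum_k\int n_k(\bu),
\end{equation}
where $\bu=(u_1,\dots,u_m)$ and $\lambda_j\in\R\setminus\{0\}$. Each of the finitely many functions $n_k:\C^m\to\R$ is positively homogeneous of degree $\beta_{j,k}$ in its $j$-th variable, and has total degree $\alpha_k=\sum_j\beta_{j,k}$. The phase space is the real Hilbert space $X=(H^1(\R^d;\C))^m$, with norm $\|\cdot\|$. We write $\ip{\bu}{\bv}=\mathrm{Re}\sum_j\int u_j\bar v_j$ both for the $L^2$ product and for the duality between $X^*$ and $X$. The operator $J$ is skew-symmetric for this pairing.

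Fix $\omega=\mathrm{diag}(\omega_1,\dots,\omega_m)$ with $\lambda_j\omega_j>0$, and suppose that $H$ has the gauge invariance $H(e^{i\omega\theta}\bu)=H(\bu)$, $\theta\in\R$. The total mass and the action are
$$
M(\bu)=\frac12\sum_j\lambda_j\omega_j\int|u_j|^2,\qquad S=M+H.
$$
A \emph{bound-state} is a critical point $\bQ\neq0$ of $S$; it generates the solution $e^{i\omega t}\bQ$. Following \cite{COS}, we call it \emph{minimal} if it is a local minimum of $S$ on some $C^1$ submanifold $\mathcal V\subset X$ of codimension one. The usual constructions of ground-states yield this property. The orbit of $\bQ$ is
$$
\Orb=\{T_g\bQ:\ g\in\R\times\R^d\},\qquad T_{(\theta,y)}\bu=e^{i\omega\theta}\bu(\cdot+y).
$$
We say that $\bQ$ is \emph{orbitally unstable} if there are $\delta>0$ and initial data converging to $\bQ$ in $X$ whose solutions leave the $\delta$-neighborhood of $\Orb$ in finite time.

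The classical route to instability is due to Shatah and Strauss \cite{SS} and to Grillakis, Shatah and Strauss \cite{GSS}. It starts from a direction $\Psi$, tangent to the level set of the mass, on which $S''(\bQ)$ is negative. One constructs modulation parameters $g(\bu)$ near the orbit and forms the invariant functional $\ip{J^{-1}\Psi}{T_{g(\bu)}\bu}$. Its time derivative is then estimated by means of the auxiliary Hamiltonian flow that it generates. Gon\c calves Ribeiro \cite{GR} ran this scheme with a variational characterization of $\bQ$ in place of spectral information; see also \cite{O95} and, for a recent Lyapunov argument of this variational kind, \cite{FH}. Ohta \cite{O11} gave a shorter proof for one-parameter groups, which avoids the auxiliary flow. It keeps the modulation, and it requires $S''(\bQ)$ to be coercive under suitable orthogonality conditions, which minimality does not guarantee.

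Correia, Oliveira and Silva \cite{COS}, building on \cite{CCOS}, extended the classical scheme to the minimal bound-states of \eqref{system}. They obtained $\Psi$ by combining a dilation with an exchange of mass between the components. Our purpose is to give a simpler proof of their result, whose setting is as follows.

\begin{assumption}[Local well-posedness]\label{A1}
$H\in C^1(X)$. Every $\bu_0\in X$ gives rise to a unique solution $\bu\in C([0,T],X)$ of \eqref{system}, where $T>0$ depends only on a bound for $\|\bu_0\|$. This solution conserves $H$ and $M$.
\end{assumption}

\begin{assumption}[Periodicity]\label{A2}
The curve $\theta\mapsto e^{i\omega\theta}\bQ$ is closed, that is, periodic.
\end{assumption}

\begin{assumption}[Regularity]\label{A3}
$S$ is of class $C^2$ near $\bQ$, and $x\cdot\nabla\bQ\in X$.
\end{assumption}

\begin{remark}
We have written out two points that are used in \cite{COS} without appearing in the list of assumptions there. The first is the conservation of $H$ and $M$, derived formally in the appendix of that paper. The second is the continuity of $S''$. Only the operator $S''(\bQ)$ is named in \cite[Assumption 3]{COS}, but the proof of \cite[Lemma 2.3]{COS} carries a second-order Taylor bound from $\bQ$ to nearby points by continuity. The $C^2$ hypothesis is also that of \cite{GSS,O11}. It holds automatically when every $n_k$ is $C^2$, with $\alpha_k\ge2$ and $(d-2)\alpha_k\le 2d$.
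\end{remark}

Order the components so that $Q_m\ne0$, and set
$$
\mu_j=\lambda_j\omega_j\int|Q_j|^2,\qquad \kappa_j=\frac{\mu_j}{\mu_m},\qquad
\rho_k=d\Big(\frac{\alpha_k}2-1\Big),\qquad N_k=\int n_k(\bQ).
$$

\begin{theorem}[{\cite[Theorem 1.1]{COS}}]\label{main}
Let $\bQ$ be a real minimal bound-state, and let Assumptions \ref{A1}--\ref{A3} hold. Define the symmetric $m\times m$ matrix $A$ by
\begin{align*}
a_{0,0}&=\frac12\sum_k\rho_k(\rho_k-2)N_k,\qquad\qquad
a_{0,j}=\frac12\sum_k(\rho_k-2)(\beta_{j,k}-\kappa_j\beta_{m,k})N_k,\\
a_{j,l}&=\sum_k\Big[\frac12(\beta_{j,k}-\kappa_j\beta_{m,k})(\beta_{l,k}-\kappa_l\beta_{m,k})-\kappa_j\kappa_l\beta_{m,k}-\delta_{jl}\beta_{j,k}\Big]N_k,
\end{align*}
for $1\le j,l<m$. If $A$ has a negative eigenvalue, then $\bQ$ is orbitally unstable.
\end{theorem}

Here $\delta_{jl}$ is the Kronecker symbol. Expanding the product in $a_{j,l}$ gives the diagonal and off-diagonal entries as they are displayed in \cite{COS}. As an illustration, we record a consequence which contains \cite[Propositions 1.3 and 1.4]{COS}.

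\begin{corollary}[$L^2$-critical case]\label{critical}
Let $\bQ$ be a real minimal bound-state, let Assumptions \ref{A1}--\ref{A3} hold, and suppose that $\alpha_k\in\{2,2+4/d\}$ for all $k$. If
$\sum_{\alpha_k=2}(\beta_{j,k}-\kappa_j\beta_{m,k})N_k\neq0$ for some $1\le j<m$, then $\bQ$ is orbitally unstable.
\end{corollary}

The idea of our proof is that \emph{the Lyapunov functional need not be invariant under the symmetries}. We use the linear functional
$$
\ip{\Phi}{e^{-i\omega t}\bu(t)},\qquad \Phi=M'(\bQ)+\varepsilon J^{-1}\Psi,
$$
with $\varepsilon>0$ small and fixed. The term $J^{-1}\Psi$ makes it increase along suitable solutions. The term $M'(\bQ)$ does not spoil this, because $JM'(\bQ)$ lies in the kernel of $S''(\bQ)$. Its role is to make $\bQ$ the strict maximum point of $\ip{\Phi}{\cdot}$ on the orbit, so that a solution on which the functional increases cannot simply drift along $\Orb$.

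\begin{remark}
Proving instability with a bounded function that increases at a definite rate is the method of Lyapunov and Chetaev \cite{Ch}. The pairing with $J^{-1}\Psi$ comes from \cite{SS,GSS}. Inequality \eqref{key} below is a version, along a straight line, of the key estimate of \cite{SS,GSS,GR,COS}. The curve used in Section \ref{direction} is that of \cite{COS}, in exponential coordinates. What we have not found in the literature is the addition of $M'(\bQ)$ and the resulting removal of the modulation. No result from these works is used in the proofs.
\end{remark}

\section{Instability of minimal bound-states}

Note that $M'(\bu)=(\lambda_j\omega_ju_j)_j$, so $JM'(\bu)=-i\omega\bu$. The gauge invariance gives $H'(e^{i\omega\theta}\bu)=e^{i\omega\theta}H'(\bu)$. Hence, if $\bu$ solves \eqref{system}, then $\bw(t)=e^{-i\omega t}\bu(t)$ is continuous in $X$, is $C^1$ in $X^*$, and satisfies
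\begin{equation}\label{rotating}
\bw_t=JS'(\bw),\qquad S(\bw(t))=S(\bu(0)),\qquad \dist(\bw(t),\Orb)=\dist(\bu(t),\Orb).
\end{equation}

\subsection{A criterion for orbital instability}

We first prove the following criterion, which is \cite[Theorem 2.1]{COS} without its linear independence hypothesis. Here $\bQ$ may be complex.

\begin{theorem}\label{criterion}
Let $\bQ$ be a minimal bound-state, and let Assumptions \ref{A1}--\ref{A3} hold. Suppose that $\Psi\in X$ satisfies
\begin{equation}\label{orth}
\ip{M'(\bQ)}{\Psi}=0,\qquad \ip{J^{-1}\Psi}{\partial_{x_l}\bQ}=0\quad(1\le l\le d),
\end{equation}
and $\ip{S''(\bQ)\Psi}{\Psi}<0$. Then $\bQ$ is orbitally unstable.
\end{theorem}

For $\Phi\in X$ and $r>0$, consider the hemisphere
$$
\Sigma(\Phi,r)=\{\bv\in X:\ \|\bv-\bQ\|=r,\ \ip{\Phi}{\bv-\bQ}\ge0\}.
$$
The first lemma produces solutions that reach such a hemisphere. The second produces a hemisphere that stays away from the orbit.

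\begin{lemma}\label{escape}
Let $\Phi\in X$, and suppose that $\chi=J\Phi$ satisfies $\ip{S''(\bQ)\chi}{\chi}<0$. Then there is $r>0$ such that, for every small $s>0$, the solution $\bw$ with $\bw(0)=\bQ+s\chi$ reaches $\Sigma(\Phi,r)$ in finite time.
\end{lemma}

\begin{proof}
Choose $c>0$ and an open ball $B$ centered at $\bQ$ such that
\begin{equation}\label{concave}
\ip{S''(\bv)\chi}{\chi}\le-c\qquad\text{for all }\bv\in B.
\end{equation}
Shrinking $B$, we may assume that $S\ge S(\bQ)$ on $\mathcal V\cap B$, and that $\mathcal V\cap B=\{K=0\}$ with $K\in C^1(B)$ and $K'(\bQ)\ne0$.

The vector $\chi$ is not tangent to $\mathcal V$ at $\bQ$. Otherwise $\mathcal V$ would contain points $\bQ+h\chi+o(h)$, $h\to0$, at which the action is $S(\bQ)+\frac12h^2\ip{S''(\bQ)\chi}{\chi}+o(h^2)<S(\bQ)$. We may therefore fix a small $\tau>0$ such that $K$ has opposite signs at the two points $\bQ\pm\tau\chi\in B$. By continuity there is $r>0$ such that, whenever $\|\bv-\bQ\|\le r$, the points $\bv\pm\tau\chi$ lie in $B$ and $K$ has opposite signs at them. The segment joining them then meets $\mathcal V$ at some point $\bv+h\chi$. With $P(\bv)=-\ip{S'(\bv)}{\chi}$, Taylor's formula and \eqref{concave} give
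\begin{equation}\label{key}
S(\bQ)\le S(\bv+h\chi)\le S(\bv)-hP(\bv)-\frac c2h^2\le S(\bv)+\frac{P(\bv)^2}{2c}
\qquad\text{if }\|\bv-\bQ\|\le r.
\end{equation}

Now let $0<s<r/\|\chi\|$ and $\bw(0)=\bQ+s\chi$. From $S'(\bQ)=0$, \eqref{concave} and the skew-symmetry of $J$,
$$
P(\bw(0))\ge cs,\qquad S(\bw(0))\le S(\bQ)-\frac c2s^2,\qquad \ip{\Phi}{\bw(0)-\bQ}=s\ip{\Phi}{J\Phi}=0.
$$
As long as $\|\bw(t)-\bQ\|\le r$, the solution can be continued, by Assumption \ref{A1}. During this time, \eqref{key} and the conservation of $S$ give $|P(\bw(t))|\ge cs$, and so $P(\bw(t))\ge cs$ by continuity. Since
$$
\frac{d}{dt}\ip{\Phi}{\bw-\bQ}=\ip{JS'(\bw)}{\Phi}=-\ip{S'(\bw)}{J\Phi}=P(\bw),
$$
we obtain
$$
cst\le\ip{\Phi}{\bw(t)-\bQ}\le r\|\Phi\|.
$$
Hence there is a first time $t\le r\|\Phi\|/(cs)$ at which $\|\bw(t)-\bQ\|=r$. The left inequality shows that $\bw(t)\in\Sigma(\Phi,r)$ at that time.
\end{proof}

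\begin{lemma}\label{separation}
Let $\Psi\in X$ satisfy \eqref{orth}. There is $\varepsilon>0$ such that, for $\Phi=M'(\bQ)+\varepsilon J^{-1}\Psi$ and every $r>0$,
$$
\dist(\Sigma(\Phi,r),\Orb)>0.
$$
\end{lemma}

\begin{proof}
Let $p>0$ be the least period of $e^{i\omega\theta}\bQ$. Every point of $\Orb$ has the form $T_g\bQ$ with $g=(\theta,y)\in Z:=[-p/2,p/2]\times\R^d$. Put $[g]=\min(|g|,1)$ and $D_g=i\theta\omega+y\cdot\nabla$. For $\bv\in X$, the map $g\mapsto T_g\bv$ is $C^1$ with values in $L^2$, and $\frac{d}{dh}T_{hg}\bv=T_{hg}D_g\bv$.

We claim that, for some $c_0>0$,
\begin{equation}\label{masspart}
\ip{M'(\bQ)}{\bQ-T_g\bQ}=M(\bQ-T_g\bQ)\ge c_0[g]^2,\qquad g\in Z.
\end{equation}
The equality holds because $M$ is quadratic and $M(T_g\bQ)=M(\bQ)$. For $g\neq0$ we have $D_g\bQ\ne0$, since the Fourier symbols $i(\theta\omega_j+y\cdot\xi)$ are nonzero almost everywhere. As $T_g\bQ-\bQ=D_g\bQ+o(|g|)$ in $L^2$, the inequality holds for small $g$. Next, $M(\bQ-T_g\bQ)$ is continuous in $g$ and tends to $2M(\bQ)$ as $|y|\to\infty$, uniformly in $\theta$. It only remains to see that it does not vanish on $Z\setminus\{0\}$. If $T_g\bQ=\bQ$, the nonzero integrable function $|\bQ|^2$ is invariant under translation by $y$. Thus $y=0$, and then $\theta=0$ by the choice of $p$. This proves \eqref{masspart}.

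Let $\eta=J^{-1}\Psi=(i\lambda_j\Psi_j)_j\in X$. Since $\ip{\eta}{i\omega\bQ}=\ip{M'(\bQ)}{\Psi}$, conditions \eqref{orth} say that $\ip{\eta}{D_g\bQ}=0$ for all $g$. Therefore
$$
\ip{\eta}{T_g\bQ-\bQ}=\int_0^1\ip{T_{-hg}\eta-\eta}{D_g\bQ}\,dh,
$$
which is at most $\|D_g\eta\|_{L^2}\|D_g\bQ\|_{L^2}\le C|g|^2$ in absolute value. The left-hand side is also bounded in $g$, so $|\ip{\eta}{T_g\bQ-\bQ}|\le C_0[g]^2$ for some $C_0>0$.

Take $\varepsilon=c_0/(2C_0)$. For $g\in Z$ and $\bv\in\Sigma(\Phi,r)$, we get
$$
\frac{c_0}2[g]^2\le\ip{\Phi}{\bQ-T_g\bQ}\le\ip{\Phi}{\bv-T_g\bQ}\le\|\Phi\|\,\|\bv-T_g\bQ\|.
$$
If $\|\bv_n-T_{g_n}\bQ\|\to0$ with $\bv_n\in\Sigma(\Phi,r)$ and $g_n\in Z$, it follows that $g_n\to0$. Then $T_{g_n}\bQ\to\bQ$ in $X$, and so $\bv_n\to\bQ$. This contradicts $\|\bv_n-\bQ\|=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Take $\Phi$ from Lemma \ref{separation}, so that $\chi=J\Phi=-i\omega\bQ+\varepsilon\Psi$. Differentiating $S'(e^{i\omega\theta}\bQ)=0$ at $\theta=0$ gives $S''(\bQ)(i\omega\bQ)=0$. Since $S''(\bQ)$ is symmetric,
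$$
\ip{S''(\bQ)\chi}{\chi}=\varepsilon^2\ip{S''(\bQ)\Psi}{\Psi}<0.
$$
Take $r$ from Lemma \ref{escape}, and let $\delta=\dist(\Sigma(\Phi,r),\Orb)>0$. By that lemma and \eqref{rotating}, for every small $s>0$ the solution of \eqref{system} with initial datum $\bQ+s\chi$ is at distance at least $\delta$ from $\Orb$ at some finite time. Since $\delta$ does not depend on $s$, the bound-state is orbitally unstable.
\end{proof}

\subsection{The mass-transfer direction - Proof of Theorem \ref{main}}\label{direction}

Given $(z_0,z_1,\dots,z_m)\in\R^{m+1}$, define a curve through $\bQ$ by
$$
\Gamma_j(t)=e^{(z_j+dz_0/2)t}\,Q_j(e^{z_0t}x),\qquad 1\le j\le m.
$$
Since $x\cdot\nabla\bQ\in X$, this curve is $C^1$ in $X$. Let $\Psi=\Gamma'(0)$. With $G_j=\int|\nabla Q_j|^2$ and $b_k=\sum_{j=1}^m\beta_{j,k}z_j$, a change of variables gives
\begin{equation}\label{curve}
S(\Gamma(t))=\frac12\sum_{j=1}^m\mu_je^{2z_jt}+\frac12\sum_{j=1}^mG_je^{2(z_0+z_j)t}+\frac12\sum_kN_ke^{(\rho_kz_0+b_k)t},
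\end{equation}
where the first term is $M(\Gamma(t))$. As $S'(\bQ)=0$, the derivative of \eqref{curve} at $t=0$ vanishes for every choice of $z_0,\dots,z_m$. That is,
\begin{equation}\label{pohozaev}
\mu_j+G_j=-\frac12\sum_k\beta_{j,k}N_k\quad(1\le j\le m),\qquad \sum_{j=1}^mG_j=-\frac12\sum_k\rho_kN_k.
\end{equation}

Now choose $z=(z_0,\dots,z_{m-1})$ with $z\cdot Az<0$, and put $z_m=-\sum_{j=1}^{m-1}\kappa_jz_j$. Then
$$
\ip{M'(\bQ)}{\Psi}=\sum_{j=1}^m\mu_jz_j=0.
$$
Moreover, $\bQ$ and $\Psi$ are real, so $J^{-1}\Psi$ is purely imaginary and is orthogonal to each $\partial_{x_l}\bQ$. Thus \eqref{orth} holds.

Since $t^{-1}\frac{d}{dt}S(\Gamma(t))=\ip{t^{-1}S'(\Gamma(t))}{\Gamma'(t)}\to\ip{S''(\bQ)\Psi}{\Psi}$ as $t\to0$, this last number is the second derivative of \eqref{curve} at $t=0$. Using first $\sum_{j=1}^m\mu_jz_j=0$ and then \eqref{pohozaev},
\begin{align*}
\ip{S''(\bQ)\Psi}{\Psi}
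&=2\sum_{j=1}^m(\mu_j+G_j)(z_j^2+2z_0z_j)+2z_0^2\sum_{j=1}^mG_j+\frac12\sum_k(\rho_kz_0+b_k)^2N_k\\
&=\sum_k\Big[\frac12\rho_k(\rho_k-2)z_0^2+(\rho_k-2)z_0b_k+\frac12b_k^2-\sum_{j=1}^m\beta_{j,k}z_j^2\Big]N_k.
\end{align*}
By the choice of $z_m$,
$$
b_k=\sum_{j=1}^{m-1}(\beta_{j,k}-\kappa_j\beta_{m,k})z_j,\qquad z_m^2=\sum_{j,l=1}^{m-1}\kappa_j\kappa_lz_jz_l.
$$
Substituting, we find $\ip{S''(\bQ)\Psi}{\Psi}=z\cdot Az<0$. Theorem \ref{criterion} now shows that $\bQ$ is orbitally unstable.\qed

\section{Application}

\begin{proof}[Proof of Corollary \ref{critical}]
We have $\rho_k=0$ if $\alpha_k=2$, and $\rho_k=2$ if $\alpha_k=2+4/d$. Hence $a_{0,0}=0$ and
$$
a_{0,j}=-\sum_{\alpha_k=2}(\beta_{j,k}-\kappa_j\beta_{m,k})N_k\ne0.
$$
The principal minor $a_{0,0}a_{j,j}-a_{0,j}^2$ is negative. So $A$ has a negative eigenvalue, and Theorem \ref{main} applies.
\end{proof}

For example, if the quadratic terms are $c_j|u_j|^2$, then $a_{0,1}=-2\big(c_1-c_m\frac{\lambda_1\omega_1}{\lambda_m\omega_m}\big)\int Q_1^2$. If the only quadratic term is a Rabi coupling $\nu\,\mathrm{Re}(u_1\bar u_m)$, then $a_{0,1}=\nu(\kappa_1-1)\int Q_1Q_m$. These are the two $L^2$-critical situations treated in \cite{COS}.

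\end{document}
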